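# Sharp convergence rates in periodic homogenization with the Riesz fractional gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove sharp error estimates for $-\operatorname{div}^s(A(x/\varepsilon)\nabla^su_\varepsilon)=f$ in $\Omega$, $u_\varepsilon=0$ outside $\Omega$, with $A$ periodic, elliptic and only bounded measurable. The $L^2$ error is of order $\varepsilon^s$ in operator norm, and we compute its leading constant. For symmetric $A$ and Lipschitz $\Omega$, the corrector error is of order $\varepsilon^{1/2}$. For nonsymmetric $A$ and smooth $\Omega$, the exponent $1/2$ is replaced by an explicit critical exponent, which can take any value in $(s/2,1/2]$. We also remove the hypothesis $|\partial\Omega|=0$ from the known periodic homogenization and corrector theorem.

## 1. Introduction

### Setting

Let $0<s<1$, and let $\nabla^s$ be the Fourier multiplier with symbol $M(\xi)=i\xi|\xi|^{s-1}$. The norms of $L^2(\mathbb R^N)$ and $H^\sigma=H^\sigma(\mathbb R^N)$ are denoted by $\|\cdot\|$ and $\|\cdot\|_\sigma$. Besov spaces on $\mathbb R^N$ are denoted by $\mathcal B^\sigma_{2,q}$.

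Let $\Omega\subset\mathbb R^N$ be bounded and open, and put $d(x)=\operatorname{dist}(x,\partial\Omega)$. Let $V^\sigma$ be the closure of $C_c^\infty(\Omega)$ in $H^\sigma$, and put $V=V^s$.

Let $A$ be a real, bounded, measurable, uniformly elliptic matrix field, periodic with cell $Y=(0,1)^N$. For periodic $g$ write $g^\varepsilon(x)=g(x/\varepsilon)$. Let $\chi=(\chi_1,\dots,\chi_N)$ be the classical mean-zero cell correctors, and let $Q$ be the matrix with columns $\nabla\chi_j$. Put $\chi^s=(-\Delta_y)^{(1-s)/2}\chi$, so that $\nabla^s_y\chi^s_j=\nabla\chi_j$. Set
$$B_+=A^{\rm hom}=\int_YA(I+Q),\qquad B_-=\int_YA,\qquad B=B_+1_\Omega+B_-1_{\Omega^c}.$$
For $f\in H^{-s}$, let $u_\varepsilon,u_0\in V$ solve, for all $v\in V$,
$$\mathfrak a_\varepsilon(u_\varepsilon,v):=\int_{\mathbb R^N} A^\varepsilon\nabla^su_\varepsilon\cdot\nabla^sv=\langle f,v\rangle,\qquad \mathfrak a_0(u_0,v):=\int_{\mathbb R^N} B\nabla^su_0\cdot\nabla^sv=\langle f,v\rangle.\tag{1.1}$$

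### Previously known results

Caponi, Carbotti and Maione [2] proved $H$-compactness for such operators. Buchinger et al. [3] characterized the limit coefficient when $|\partial\Omega|=0$, and [4] treats monotone operators. The strongest periodic results known to me are those of Douanla [1].

* **[1, Theorem A].** The two-scale limits in $\Omega\times Y$ of fractional gradients of bounded families in $V$ are exactly the fields $\nabla^sv+\nabla^s_yv_1$, with $v\in V$ and $v_1\in L^2(\Omega;\dot H^s_\#(Y))$. For smooth compactly supported $v_1$, the profile $\varepsilon^sv_1(x,x/\varepsilon)$ realizes $\nabla^s_yv_1$ with error $O(\varepsilon^s)$.
* **[1, Theorem B].** If $|\partial\Omega|=0$, then $u_\varepsilon\rightharpoonup u_0$, the interior two-scale limit of $\nabla^su_\varepsilon$ is $(I+Q)\nabla^su_0$, and the interior and exterior energies converge. Moreover, there are $\mathcal C_\varepsilon\in V$ with
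$$\|u_\varepsilon-u_0-\mathcal C_\varepsilon\|_s+\|\nabla^s\mathcal C_\varepsilon\|_{L^2(\Omega^c)}\to0.\tag{1.2}$$

The correctors in (1.2) come from a diagonal argument that gives no rate, and [1] lists rates as a further problem. I know of no previous rate for (1.1). Rates are known for a different class of nonlocal operators, with scalar jump kernels that homogenize by plain averaging; see Kim, Nowak and Weidner [6] and the references there. For $s=1$ and smooth $\Omega$, the classical rates are $\varepsilon^{1/2}$ in energy and $\varepsilon$ in $L^2$, with or without symmetry [7].

### New results

Fix $\rho\in C_c^\infty(\{|x|<\ell\})$, with $\ell\ge1$, such that $\rho\geq 0$ and $\sum_{n\in\mathbb Z^N}\rho(\cdot+n)=1$. Define
$$S_\varepsilon b=\varepsilon^{-N}\rho(\cdot/\varepsilon)*b,\qquad \Omega^+_\varepsilon=\Omega\cap\{d>2\ell\varepsilon\},\qquad \Omega^-_\varepsilon=\Omega^c\cap\{d>2\ell\varepsilon\}.$$
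Our corrector is the explicit linear operator
$$K_\varepsilon u_0=\varepsilon^s\chi^s(x/\varepsilon)\cdot S_\varepsilon\big(1_{\Omega^+_\varepsilon}\nabla^su_0\big)\in V .$$
We estimate the quantity in (1.2), namely
$$\mathcal E_\varepsilon(f)=\|w_\varepsilon\|_s+\|\nabla^sK_\varepsilon u_0\|_{L^2(\Omega^c)},\qquad w_\varepsilon=u_\varepsilon-u_0-K_\varepsilon u_0 .$$
Define
$$\kappa=\min_{|\nu|=1}\frac{B_-\nu\cdot\nu}{B_+\nu\cdot\nu},\qquad t_*=\frac1\pi\arccos\Big(\sqrt{(1-\kappa)_+}\,\cos\frac{\pi s}2\Big)\in\Big(\frac s2,\frac12\Big].$$

**Theorem 1 (rates).** Assume that either

* (S) $A$ is symmetric and $\Omega$ is Lipschitz, or
* (N) $\Omega$ is $C^\infty$, with no symmetry assumption on $A$.

Then the following hold for $0<\varepsilon\le1$, with $C$ independent of $\varepsilon$ and $f$.

**(a)** For $0\le t<t_*$,
$$\mathcal E_\varepsilon(f)\le C\varepsilon^t\|f\|_{t-s}.$$
In case (S) we have $t_*=1/2$, and also $\mathcal E_\varepsilon(f)\le C\varepsilon^{1/2}\|f\|_{\mathcal B^{1/2-s}_{2,1}}$.

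**(b)** For $f\in L^2$,
$$\|u_\varepsilon-u_0\|\le C\varepsilon^s\|f\|,\qquad \lim_{\varepsilon\to0}\varepsilon^{-s}\|u_\varepsilon-u_0\|=\|\chi^s(y)\cdot\nabla^su_0(x)\|_{L^2(\Omega\times Y)} .$$
If $Q\not\equiv0$, the limit is positive for all $f$ outside a proper closed subspace of $L^2$.

**Theorem 2 (sharpness of $t_*$).** Consider either of the following cases.

* (i) $N=1$, $\Omega=(0,1)$, and $A$ is not constant. Here $t_*=1/2$.
* (ii) $\kappa<1$ is attained at $\nu$, and $\Omega$ is a smooth subdomain of $\{x\cdot\nu>0\}$ that coincides with this half-space near $0$. Here $t_*<1/2$.

Then there is $f$ such that, for all small $\varepsilon$,
$$c\,\varepsilon^{t_*}\le\|\nabla^s(u_\varepsilon-u_0)\|_{L^2(\Omega^c)}\le\mathcal E_\varepsilon(f)\le C\varepsilon^{t_*}.$$
One can take $f\in C_c^\infty(\mathbb R;\mathbb C)$ in case (i), and $f\in\bigcap_{t<1/2}H^{t-s}$ in case (ii).

The lower bound involves no corrector, so no choice of $\mathcal C_\varepsilon$ in (1.2) does better. In case (i), the real or the imaginary part of $f$ satisfies the lower bound along a sequence.

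**Example.** Take the classical shear flow
$$A=\begin{pmatrix}1&h(y_1)\\-h(y_1)&1\end{pmatrix},\qquad \int_0^1h=0 .$$
Then $\chi_1=0$, $\chi_2'=-h$, $B_-=I$ and $B_+=\operatorname{diag}(1,1+\int_0^1 h^2)$. Hence $\kappa=(1+\int_0^1 h^2)^{-1}$. So every exponent in $(s/2,1/2)$ occurs as an exact rate, even for smooth $A$ and $\Omega$. This has no counterpart for $s=1$.

**Theorem 3 (arbitrary open sets).** Let $\Omega$ be any bounded open set, possibly with $|\partial\Omega|>0$.

**(a)** $\mathcal E_\varepsilon(f)\to0$ for every $f\in H^{-s}$, and all conclusions of [1, Theorem B] hold.

**(b)** If $v_n\rightharpoonup v$ in $V$, then $\nabla^sv_n\to\nabla^sv$ in $L^1$ on bounded subsets of $\Omega^c$, including $\partial\Omega$. Hence the two-scale limits on all of $\mathbb R^N\times Y$ are exactly the fields $\nabla^sv+1_\Omega\nabla^s_yv_1$.

**(c)** For nonzero $v_1\in C_c^\infty(\Omega;C^\infty_\#(Y))$ of mean zero in $y$, the realization error
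$$\big\|\nabla^s[\varepsilon^sv_1(x,x/\varepsilon)]-(\nabla^s_yv_1)(x,x/\varepsilon)\big\|$$
has exact order $\varepsilon$ as $\varepsilon\to0$.

The convergence in (b) was known away from $\partial\Omega$ [5, Lemma 2.12]. For nonsymmetric $A$, I do not prove a general endpoint estimate at $t=t_*$, nor rates in Lipschitz domains.

**Methods and credit.** The Gelfand transform and Steklov-type smoothing come from the theory of operator error estimates [8, 9]. Section 4 adapts Savaré's localized translations [10], which were used for fractional problems in [11, 12]. The point here is that the Voigt bound $B_+\le B_-$ gives the jump of $B$ a favourable sign, and that the resulting term controls exactly the boundary layer of the corrector. Section 5 uses the Mellin method for half-line problems [13]. Section 7 uses a nonlocal Runge approximation in the spirit of [14].

## 2. Preliminaries

We write $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$, $D=-i\nabla$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $u_h=u(\cdot+h)$ for $h\in\mathbb R^N$. We use the following standard facts; see [15, 16] for the function spaces.

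**(P1)** For $u\in H^s$,
$$\|\nabla^su\|^2=c\iint\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy .$$
Also, $\nabla^su$ is the $L^2$ limit of $(k1_{\{|x|>r\}})*u$ as $r\to0$, where $k(x)=-c'x|x|^{-N-1-s}$ and $c'>0$. On $V$, the norms $\|\nabla^su\|$ and $\|u\|_s$ are equivalent, and $V$ embeds compactly in $L^2$.

**(P2)** For a bounded Lipschitz domain or a Lipschitz epigraph, multiplication by its indicator is bounded on $H^t$ for $|t|<1/2$. Moreover $\|d^{-t}b\|\le C\|b\|_t$ for $0\le t<1/2$. For $\sigma\ge0$, $V^\sigma$ consists of all $u\in H^\sigma$ that vanish a.e. outside the domain.

**(P3)** The norm of $\mathcal B^{\sigma+1/2}_{2,\infty}$ is equivalent to $\|u\|_\sigma+\sup_h|h|^{-1/2}\|u_h-u\|_\sigma$. We have $(\mathcal B^{-\sigma}_{2,1})'=\mathcal B^\sigma_{2,\infty}$ and $\|u_h-u\|_{\mathcal B^{\sigma-1}_{2,\infty}}\le C|h|\|u\|_{\mathcal B^\sigma_{2,\infty}}$. Finally, $(H^\sigma,\mathcal B^{\sigma+1/2}_{2,q})_{2t,2}=H^{\sigma+t}$ for $0<t<1/2$.

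The symbol satisfies
$$|M(\xi)-M(\eta)|\le C|\xi-\eta|\max(|\xi|,|\eta|)^{s-1},\qquad |M(\xi)-M(\eta)|\le C\langle\xi-\eta\rangle\langle\eta\rangle^{s-1}.\tag{2.1}$$
For the first bound, use the mean value theorem if $|\xi-\eta|\le\frac12\max(|\xi|,|\eta|)$, and the triangle inequality otherwise. This argument also works for $s=0$. The second bound follows from the first and the boundedness of $M$ on the unit ball. By Peetre's and Young's inequalities, for $\zeta\in C_c^\infty$,
$$[\nabla^s,\zeta]:H^\sigma\to H^{\sigma+1-s}\quad\text{is bounded for every }\sigma\in\mathbb R.\tag{2.2}$$

Put $\Theta_\varepsilon=\min(1,\varepsilon|D|)$. Plancherel's theorem gives
$$\|\Theta_\varepsilon b\|\asymp\sup_{|h|\le\varepsilon}\|b_h-b\|,\qquad \|b-S_\varepsilon b\|+\varepsilon\|\nabla S_\varepsilon b\|\le C\|\Theta_\varepsilon b\|.\tag{2.3}$$

**Lemma 4.** Let $m(\xi)$, $\xi\in\mathbb R^N$, be a measurable family of periodic, possibly vector-valued, $L^2(Y)$ functions with $\|m(\xi)-m(0)\|_{L^2(Y)}\le C|\xi|$. For $b\in L^2$ put
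$$T^m_\varepsilon b(x)=(2\pi)^{-N}\int e^{ix\cdot\xi}\,m(\varepsilon\xi)(x/\varepsilon)\,\hat\rho(\varepsilon\xi)\,\hat b(\xi)\,d\xi .$$
Then
$$\|T^m_\varepsilon b\|\le C\|b\|,\qquad \|T^m_\varepsilon b-m(0)^\varepsilon S_\varepsilon b\|\le C\|\Theta_\varepsilon b\|.$$
For two such families $m,m'$ with values in $\mathbb C^N$,
$$\Big|\int A^\varepsilon T^m_\varepsilon b\cdot\overline{T^{m'}_\varepsilon b'}-\Big(\int_YAm(0)\cdot\overline{m'(0)}\Big)\int b\,\overline{b'}\Big|\le C\|\Theta_\varepsilon^{1/2}b\|\,\|\Theta_\varepsilon^{1/2}b'\|.\tag{2.4}$$

*Proof.* By scaling we may take $\varepsilon=1$. Let $Y^*=[-\pi,\pi)^N$, and let $q$ run over $2\pi\mathbb Z^N$. Then $T^m_1b(x)=(2\pi)^{-N}\int_{Y^*}e^{ix\cdot\theta}F(\theta,x)\,d\theta$, where
$$F(\theta,y)=\sum_qe^{iq\cdot y}\,m(\theta+q)(y)\,\hat\rho(\theta+q)\,\hat b(\theta+q).$$
By Parseval's identity in $\theta$, the map $F\mapsto T_1^mb$ is a constant multiple of an isometry from $L^2(Y^*\times Y)$ to $L^2(\mathbb R^N)$. It commutes with multiplication by $A$.

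Put $\beta(\theta)^2=\sum_q|\hat b(\theta+q)|^2$. Cauchy–Schwarz and the rapid decay of $\hat\rho$ give $\|F(\theta,\cdot)\|_{L^2(Y)}\le C\beta(\theta)$. This proves the first bound. The same argument for $m-m(0)$ gains a factor $\min(1,|\theta+q|)$ in each term, which proves the second.

The condition on $\rho$ means that $\hat\rho(q)=\delta_{q0}$. So $|\hat\rho(\theta+q)-\delta_{q0}|\le C_n|\theta|\langle q\rangle^{-n}$ for all $n$, and therefore
$$\|F(\theta,\cdot)-\hat b(\theta)m(0)\|_{L^2(Y)}\le C|\theta|\beta(\theta).$$
The left side of (2.4) is thus at most $C\int_{Y^*}|\theta|\beta\beta'+C\int_{\mathbb R^N\setminus Y^*}|\hat b\,\hat b'|$. Since $|\theta|\le C\min(1,|\theta+q|)$ on $Y^*$, (2.4) follows. ∎

We use three choices of $m$. In each, the identification with $T^m_\varepsilon$ is immediate for trigonometric polynomials and extends by density.

1. If $m\equiv g$ is independent of $\xi$, then
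$$\|g^\varepsilon S_\varepsilon b\|\le C\|g\|_{L^2(Y)}\|b\|.\tag{2.5}$$

2. If $g=\sum_{q\ne0}g_qe^{iq\cdot y}\in H^s_\#(Y)$, then $\nabla^s(\varepsilon^sg^\varepsilon S_\varepsilon b)=T^m_\varepsilon b$ with $m(\xi)=\sum_q M(q+\xi)g_qe^{iq\cdot y}$. The lemma applies by (2.1), and gives
$$\|\nabla^s(\varepsilon^sg^\varepsilon S_\varepsilon b)-(\nabla^s_yg)^\varepsilon S_\varepsilon b\|\le C\|\Theta_\varepsilon b\|.\tag{2.6}$$

3. Let $Z=\sum_{q\ne0}Z_qe^{iq\cdot y}\in L^2(Y)$ be divergence free. Then $\frac{D}{|D|}\cdot(Z^\varepsilon S_\varepsilon b)=T^m_\varepsilon b$ with $m(\xi)=\sum_q\frac{q+\xi}{|q+\xi|}\cdot Z_qe^{iq\cdot y}$, and $m(0)=0$. Hence, for $v\in H^s$,
$$\Big|\int (S_\varepsilon b)\,Z^\varepsilon\cdot\nabla^sv\Big|\le C\|\Theta_\varepsilon b\|\,\|\nabla^sv\|.\tag{2.7}$$

**Lemma 5.** Let $\Omega$ be any bounded open set.

(i) For $v\in V$, we have $\|d\,\nabla\nabla^sv\|_{L^2(\mathbb R^N\setminus\overline\Omega)}\le C\|\nabla^sv\|$.

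(ii) If $v_n\rightharpoonup0$ in $V$, then $\int_{\Omega^c}|g||\nabla^sv_n|\to0$ for every $g\in L^2$.

*Proof.* (i) For $x\notin\overline\Omega$, the function $v$ vanishes on the ball of radius $d(x)$ about $x$. By Cauchy–Schwarz,
$$|\nabla\nabla^sv(x)|\le C\int_{|x-y|\ge d(x)}\frac{|v(y)-v(x)|}{|x-y|^{N+1+s}}\,dy\le\frac C{d(x)}\Big(\int\frac{|v(y)-v(x)|^2}{|x-y|^{N+2s}}\,dy\Big)^{1/2}.$$
Square, integrate and use (P1).

(ii) We use an argument of Marcinkiewicz-integral type. Write $\mathbb B_r(x)$ for balls, and let
$$F_j=\{x\in\Omega^c:\ |\Omega^c\cap\mathbb B_r(x)|\ge\tfrac12|\mathbb B_r(x)|\ \text{ for all }0<r\le1/j\}.$$
These sets are closed and increasing. By the Lebesgue density theorem they cover almost all of $\Omega^c$.

Fix $j$ and put $\delta(y)=\operatorname{dist}(y,F_j)$, which is positive on $\Omega$. If $y\in\Omega$ and $\delta(y)\le1/j$, then $|\Omega^c\cap\mathbb B_{2\delta(y)}(y)|\ge c\,\delta(y)^N$. So for $v\in V$,
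$$\frac{|v(y)|^2}{\delta(y)^{2s}}\le C\int_{\Omega^c}\frac{|v(y)-v(x)|^2}{|x-y|^{N+2s}}\,dx .$$
By (P1) and Fubini's theorem, for $r\le1/j$,
$$\int_{F_j}|\nabla^sv|\le C\int_\Omega|v|\,\delta^{-s}\le C\,|\Omega\cap\{\delta<r\}|^{1/2}\|\nabla^sv\|+Cr^{-s}\|v\|_{L^1}.$$
Apply this to $v_n$, let $n\to\infty$, and then let $r\to0$. This gives $\nabla^sv_n\to0$ in $L^1(F_j)$. Since the bounded $L^2$ functions supported in some $F_j$ are dense in $L^2(\Omega^c)$, (ii) follows. ∎

## 3. An error estimate on every open set

Let $\Pi$ be the orthogonal projection of $\mathbb R^N$ with kernel $\{\xi:Q(\cdot)\xi=0\text{ a.e.}\}$. Put $p=\nabla^su_0$ and
$$\delta_\varepsilon=\|\Theta_\varepsilon p\|+\|\min(1,\varepsilon/d)\,\Pi p\|_{L^2(\mathbb R^N\setminus\partial\Omega)},$$
$$\gamma_\varepsilon=\sup_{v\in V,\ \|v\|_s\le1}\Big|\int_{\partial\Omega}(A^\varepsilon-B_-)\Pi p\cdot\nabla^sv\,dx\Big| .$$
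The last integral is with respect to Lebesgue measure, so $\gamma_\varepsilon=0$ if $|\partial\Omega|=0$.

**Proposition 6.** $\mathcal E_\varepsilon(f)\le C(\delta_\varepsilon+\gamma_\varepsilon)$.

*Proof.* Put $b^\pm=1_{\Omega^\pm_\varepsilon}\Pi p$ and $a^\pm=S_\varepsilon b^\pm$. For $|h|\le\varepsilon$, the function $1_{\Omega_\varepsilon^\pm}(\cdot+h)-1_{\Omega_\varepsilon^\pm}$ vanishes outside $\{0<d\le3\ell\varepsilon\}$. So (2.3) gives
$$\|\Theta_\varepsilon b^\pm\|+\|1_\Omega\Pi p-a^+\|+\|1_{\mathbb R^N\setminus\overline\Omega}\,\Pi p-a^-\|\le C\delta_\varepsilon.\tag{3.1}$$
Since $\chi^s\cdot\xi=\chi^s\cdot\Pi\xi$, (2.6) gives
$$\|\nabla^sK_\varepsilon u_0-Q^\varepsilon a^+\|\le C\delta_\varepsilon.\tag{3.2}$$
As $a^+=0$ on $\Omega^c$, this bounds the second term of $\mathcal E_\varepsilon(f)$.

For $v\in V$, (1.1) gives $\mathfrak a_\varepsilon(w_\varepsilon,v)=-\int\Phi\cdot\nabla^sv$, where
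$$\Phi=(A^\varepsilon-B)p+A^\varepsilon\nabla^sK_\varepsilon u_0 .$$
The columns of $Z=A(I+Q)-B_+$ are divergence free and have mean zero. If $\Pi\xi=0$, then $B_+\xi=B_-\xi$ and $(A-B_\pm)\xi=Z\xi$. Therefore, by (2.3), (3.1) and (3.2),
$$\Phi=Z^\varepsilon S_\varepsilon\big(b^++(I-\Pi)p\big)+(A^\varepsilon-B_-)a^-+1_{\partial\Omega}(A^\varepsilon-B_-)\Pi p+O_{L^2}(\delta_\varepsilon).$$
The first term is controlled by (2.7), and the third by $\gamma_\varepsilon$.

For the second term, write $A-B_-=\sum_j\partial_jG_j$ with $G_j=\partial_j\Delta^{-1}(A-B_-)$. The $G_j$ are bounded, because they lie in $W^{1,r}_\#(Y)$ for all $r<\infty$. Integrating by parts and using Lemma 5(i),
$$\Big|\int(A^\varepsilon-B_-)a^-\cdot\nabla^sv\Big|\le C\big(\varepsilon\|\nabla a^-\|+\varepsilon\|a^-/d\|\big)\|\nabla^sv\|\le C\delta_\varepsilon\|\nabla^sv\| .$$
In the last step we used (2.3), (3.1), and the fact that $d(x)\ge d(y)/2$ when $y\in\Omega_\varepsilon^-$ and $|x-y|<\ell\varepsilon$.

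Now take $v=w_\varepsilon$ and use coercivity. ∎

**Proof of Theorem 3.** (a) By dominated convergence, $\delta_\varepsilon\to0$. To treat $\gamma_\varepsilon$, take near-maximizers $v_\varepsilon$ and pass to a subsequence with $v_\varepsilon\rightharpoonup v$. The contribution of $v_\varepsilon-v$ tends to zero by Lemma 5(ii). The contribution of $v$ tends to zero because $A^\varepsilon\to B_-$ weakly-\*. So $\gamma_\varepsilon\to0$, and $\mathcal E_\varepsilon(f)\to0$.

By (2.5), $K_\varepsilon u_0\to0$ in $L^2$. Hence $u_\varepsilon\to u_0$ strongly in $L^2$ and weakly in $V$. For $\varphi\in C_c^\infty(\Omega;\mathbb R^N)$, (3.2) and (2.5) give
$$\limsup_{\varepsilon\to0}\|\nabla^su_\varepsilon-p-Q^\varepsilon\varphi\|\le C\|p-\varphi\|_{L^2(\Omega)} .$$
Apply periodic averaging to linear and quadratic expressions in $p+Q^\varepsilon\varphi$, and let $\varphi\to p$ in $L^2(\Omega)$. This gives the two-scale limits and the convergence of both energies.

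(b) The first assertion is Lemma 5(ii). The second follows from it and [1, Theorem A].

(c) Write $v_1=\sum_{q\ne0}a_q(x)e^{iq\cdot y}$. The error is the norm of
$$\sum_qe^{iq\cdot x/\varepsilon}\big(M(q+\varepsilon D)-M(q)\big)a_q .$$
By (2.1), the $q$-th term has norm at most $C\varepsilon\|\nabla a_q\|$, and these bounds are summable. Distinct terms are asymptotically orthogonal after division by $\varepsilon$. By dominated convergence, the error divided by $\varepsilon$ tends to $(\sum_q\|M'(q)\nabla a_q\|^2)^{1/2}$. This is positive, because $M'(q)=i|q|^{s-1}\big(I-(1-s)q\otimes q/|q|^2\big)$ is invertible. ∎

## 4. Regularity of $u_0$: symmetric coefficients

Let $\Omega$ be Lipschitz. The local graph representation provides:

* finitely many $\zeta_i\in C_c^\infty(\mathbb R^N;[0,1])$ with $\sum_i\zeta_i=1$ near $\overline\Omega$,
* nonempty open convex cones $\Sigma_i$, and
* constants $c_0,r_0>0$,

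with the following property. If $h\in\Sigma_i$, $|h|\le r_0$ and $\operatorname{dist}(x,\operatorname{supp}\zeta_i)\le r_0$, then
$$\operatorname{dist}(x,\Omega)\le c_0|h|\quad\Longrightarrow\quad x-h\in\Omega\ \text{ and }\ d(x-h)\ge c_0|h|.\tag{4.1}$$

**Proposition 7.** Let $B_\pm$ be any symmetric positive definite matrices with $J:=B_--B_+\ge0$. Then $u=u_0$ and $p=\nabla^su$ satisfy
$$\|u\|^2_{\mathcal B^{s+1/2}_{2,\infty}}+\sup_{r>0}\frac1r\int_{\{d<r\}}Jp\cdot p\le C\|f\|^2_{\mathcal B^{1/2-s}_{2,1}} .\tag{4.2}$$
Moreover, $\|u\|_{s+t}\le C\|f\|_{t-s}$ for $0\le t<1/2$.

*Proof.* By density, it suffices to prove (4.2) for $f\in C_c^\infty(\mathbb R^N)$ of norm one in $\mathcal B^{1/2-s}_{2,1}$. Then $\|u\|_s\le C$.

Fix $\zeta=\zeta_i$ and $h\in\Sigma_i$ with $|h|\le r_0$. By (4.1) and (P2), $v=\zeta(u_h-u)$ belongs to $V$. Since $\|u_h-u\|_{s-1}\le C|h|$, (2.2) gives
$$\nabla^s(u+v)=\zeta p_h+(1-\zeta)p+O_{L^2}(|h|).$$
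Using symmetry, then convexity, then a change of variables, we get
$$\begin{aligned}\mathfrak a_0(v,v)+2\langle f,v\rangle&=\mathfrak a_0(u+v,u+v)-\mathfrak a_0(u,u)\\&\le\int\zeta\,(Bp_h\cdot p_h-Bp\cdot p)+C|h|\\&\le-\int\zeta(x)\big(1_\Omega(x-h)-1_\Omega(x)\big)Jp\cdot p\,dx+C|h| .\end{aligned}$$
By (4.1), the difference of indicators is nonnegative on $\operatorname{supp}\zeta$, and equals $1$ there if $x\notin\Omega$ and $d(x)\le c_0|h|$. Hence
$$\|v\|_s^2+\int_{\Omega^c\cap\{d\le c_0|h|\}}\zeta\,Jp\cdot p\le C|\langle f,v\rangle|+C|h|.\tag{4.3}$$

We have $\|(\zeta u)_h-\zeta u-v\|_s\le C|h|$. Also, every small vector is a difference of two vectors of $\Sigma_i$ of comparable length. So any bound $|\langle f,v\rangle|\le L|h|$, valid for all $i$ and $h$, implies
$$X^2\le C(L+1),\qquad X:=\|u\|_{\mathcal B^{s+1/2}_{2,\infty}} .$$
The choice $L=C\|f\|_{1-s}$ shows that $X<\infty$. By (P3) we may then take $L=CX$. It follows that $X\le C$.

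The right side of (4.3) is now at most $C|h|$. Summing over $i$ gives $\int_{\Omega^c\cap\{d<r\}}Jp\cdot p\le Cr$ for small $r$, and hence for all $r$.

If $x\in\Omega\cap\operatorname{supp}\zeta$ and $d(x)<c_0|h|$, then (4.1) forces $x+h\notin\Omega$, and $d(x+h)\le(1+c_0)|h|$. Since $\|p_h-p\|^2\le C|h|$, the bound for the exterior layer gives the same bound for the interior layer. This proves (4.2).

The last assertion follows by interpolating the bound on $u$ in (4.2) with $\|u\|_s\le C\|f\|_{-s}$. ∎

## 5. Regularity of $u_0$: general coefficients

**Proposition 8.** If $\Omega$ is $C^\infty$ and $0<t<t_*$, then $\|u_0\|_{s+t}\le C\|f\|_{t-s}$.

*Proof.* We allow complex-valued functions. For an open set $O$, put $B_O=B_+1_O+B_-1_{O^c}$ and
$$\mathfrak a_O(u,v)=\int B_O\nabla^su\cdot\nabla^sv,\qquad \mathcal N_O(u)=\sup_{0\neq v\in C_c^\infty(O)}\frac{|\mathfrak a_O(u,v)|}{\|v\|_{s-t}} .$$
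For the sets $O$ used below, $\mathfrak a_O$ is bounded on $H^{s+t}\times H^{s-t}$ by (P2). We prove, for successively more general $O$, that
$$\|u\|_{s+t}\le C\big(\mathcal N_O(u)+\|u\|_s\big)\qquad\text{for all }u\in C_c^\infty(O).\tag{5.1}$$
For $O=\mathbb R^N$, this is immediate from the Fourier transform.

**Step 1: the half-line.** Let $O=(0,\infty)\subset\mathbb R$, with scalar coefficients $b_\pm>0$ satisfying $b_-/b_+\ge\min(1,\kappa)$. Put $\vartheta=\pi s/2$. For $\operatorname{Re}z>0$, define $\tilde u(z)=\Gamma(z)\int_0^\infty x^{-z}u(x)\,dx$.

The formula $\int_0^\infty\xi^{z-1}e^{-(\delta\pm ix)\xi}d\xi=\Gamma(z)(\delta\pm ix)^{-z}$, with $\delta\downarrow0$, gives
$$\int_0^\infty\xi^{z-1}\hat u(\pm\xi)\,d\xi=e^{\mp i\pi z/2}\,\tilde u(z).$$
By the Mellin–Plancherel theorem, for $\sigma>-1/2$,
$$\||D|^\sigma u\|^2=\frac1{2\pi^2}\int_{\mathbb R}\cosh(\pi\tau)\,\big|\tilde u(\sigma+\tfrac12+i\tau)\big|^2d\tau.\tag{5.2}$$
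The same formula and Fourier inversion give, for $0<\operatorname{Re}z<1$,
$$\int_0^\infty x^{-z}\,\nabla^su(x)\,dx=-\frac{\Gamma(1-z)}\pi\cos(\pi z+\vartheta)\,\tilde u(z+s),$$
$$\int_0^\infty x^{-z}\,(\nabla^su)(-x)\,dx=\frac{\Gamma(1-z)}\pi\cos\vartheta\;\tilde u(z+s).$$
Apply the Mellin–Parseval identity on each half-line to $|x|^{-t}\nabla^su$ and $|x|^t\nabla^sv$. Both lie in $L^2$, since fractional gradients of test functions are $O(\langle x\rangle^{-1-s})$. With $z=\frac12+t+i\tau$, we obtain
$$\mathfrak a_O(u,v)=\frac1{2\pi^2}\int_{\mathbb R}\frac{\Lambda(z)}{\sin\pi z}\,\tilde u(z+s)\,\tilde v(1-z+s)\,d\tau,\tag{5.3}$$
where
$$\begin{aligned}\Lambda(z)&=b_-\cos^2\vartheta-b_+\cos(\pi z+\vartheta)\cos(\pi z-\vartheta)\\&=b_+\sin^2\pi z+(b_--b_+)\cos^2\vartheta.\end{aligned}\tag{5.4}$$

At a zero of $\Lambda$ we have $|\operatorname{Re}\sin\pi z|\le\cos\pi t_*$. On our line,
$$\operatorname{Re}\sin\pi z=\cos\pi t\,\cosh\pi\tau>\cos\pi t_* .$$
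So $\Lambda$ has no zero on the line. Its growth as $|\tau|\to\infty$ then gives $|\Lambda(z)/\sin\pi z|\ge c\cosh\pi\tau$.

Let $\sigma=s-t>-1/2$. The functions $\tau\mapsto\tilde v(1-z+s)$ are exactly the products of $\Gamma(\sigma+\frac12-i\tau)$ with Fourier transforms of functions in $C_c^\infty(\mathbb R)$. They are dense in $L^2(\cosh\pi\tau\,d\tau)$, because
$$\cosh(\pi\tau)\,|\Gamma(\sigma+\tfrac12-i\tau)|^2\asymp\langle\tau\rangle^{2\sigma}.$$
So (5.2) and (5.3) give
$$\||D|^{s+t}u\|\le C\sup_{0\ne v\in C_c^\infty(O)}\frac{|\mathfrak a_O(u,v)|}{\||D|^{s-t}v\|}.$$

To pass to inhomogeneous norms, fix $\psi\in C_c^\infty(0,1)$ with integral one. Both $v*\psi$ and $v-v*\psi$ lie in $C_c^\infty(O)$, and
$$\|v-v*\psi\|_{s-t}+\|\nabla^s(v*\psi)\|\le C\||D|^{s-t}v\| .$$
So the supremum is at most $C(\mathcal N_O(u)+\|u\|_s)$. This proves (5.1) on the half-line.

**Step 2: the half-space $\mathbb H=\{x_N>0\}$.** For $\eta\in\mathbb R^{N-1}$ and $u,v\in C_c^\infty(0,\infty)$, put
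$$\mathfrak b_\eta(u,v)=\int_{\mathbb R}B_{\mathbb H}\,M(\eta,D_N)u\cdot\overline{M(\eta,D_N)v}\,dx_N .$$
Then $\mathfrak b_0(u,\bar v)$ is the form of Step 1, with $b_\pm=B_\pm e_N\cdot e_N$. For $|\eta|\le1$, (2.1) and (P2) give
$$|\mathfrak b_\eta(u,v)-\mathfrak b_0(u,v)|\le C\big(\|u\|_{s-1+t}\|v\|_{s-t}+\|u\|_s\|v\|_{s-1}\big)\le C\|u\|_s\|v\|_{s-t}.$$
So (5.1) holds for $\mathfrak b_\eta$, uniformly in $|\eta|\le1$. For $|\eta|=1$ we have $\operatorname{Re}\mathfrak b_\eta(u,u)\ge c\|u\|_s^2$, so the term $\|u\|_s$ can be dropped. Dilation then covers $|\eta|>1$. Thus, with $|u|_{\sigma,\eta}=\|\langle(\eta,D_N)\rangle^\sigma u\|_{L^2(\mathbb R)}$, we have for all $\eta$
$$|u|_{s+t,\eta}\le C\sup_v\frac{|\mathfrak b_\eta(u,v)|}{|v|_{s-t,\eta}}+C|u|_{s,\eta}.\tag{5.5}$$

Now let $u\in C_c^\infty(\mathbb H)$. By the Hahn–Banach theorem, there is $g\in H^{t-s}$ with $\|g\|_{t-s}=\mathcal N_{\mathbb H}(u)$ and $\mathfrak a_{\mathbb H}(u,\cdot)=\langle g,\cdot\rangle$ on $C_c^\infty(\mathbb H)$. Let $\mathcal F'$ be the Fourier transform in $x'$. Test with tensor products, using a countable dense family in the variable $x_N$. For a.e. $\eta$ this gives
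$$\mathfrak b_\eta(\mathcal F'u(\eta),v)=\langle\mathcal F'g(\eta),\bar v\rangle\qquad\text{for all }v\in C_c^\infty(0,\infty).$$
So, for $\mathcal F'u(\eta)$, the supremum in (5.5) is at most $|\mathcal F'g(\eta)|_{t-s,\eta}$. Squaring and integrating in $\eta$ gives (5.1) for $\mathbb H$.

**Step 3: nearly flat graphs.** Rigid motions do not change $\kappa$. So near a boundary point we may assume that $\Omega=\{x_N>\phi_0(x')\}$, with $\phi_0(0)=0$ and $\nabla\phi_0(0)=0$. Put $\phi=\phi_0\,\psi(\cdot/r)$, where $\psi$ is now a cutoff equal to $1$ near $0$, and let $O=\{x_N>\phi(x')\}$. The functions $r^{-2}\phi(r\,\cdot)$ are bounded in $C_c^\infty$ as $r\to0$. Hence
$$\|\phi\|_{C^2}\le C,\qquad\int|\eta|\langle\eta\rangle^{1/2}|\hat\phi(\eta)|\,d\eta\le Cr^{1/2}.$$

Define $W_\lambda u(x)=u(x',x_N+\lambda\phi(x'))$ for $|\lambda|\le1$. These operators are unitary on $L^2$ and uniformly bounded on $H^\sigma$ for $|\sigma|\le2$. They satisfy
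$$\frac d{d\lambda}\,W_\lambda\nabla^sW_{-\lambda}=W_\lambda\,[\phi,\nabla^s]\,\partial_N\,W_{-\lambda}.$$
Identify $\eta$ with $(\eta,0)$. By (2.1),
$$|M(\xi-\eta)-M(\xi)|\,|\xi_N|\le C|\eta|\,|\xi-\eta|^s .$$
By Peetre's and Young's inequalities, $[\phi,\nabla^s]\partial_N:H^{s\pm t}\to H^{\pm t}$ has norm at most $Cr^{1/2}$. Integrating in $\lambda$, the same holds for $W_1\nabla^sW_{-1}-\nabla^s$. Since $W_11_O=1_{\mathbb H}$, it follows that
$$|\mathfrak a_O(W_{-1}u,W_{-1}v)-\mathfrak a_{\mathbb H}(u,v)|\le Cr^{1/2}\|u\|_{s+t}\|v\|_{s-t}.$$
For small $r$ this error is absorbed, and (5.1) holds for $O$.

**Step 4: localization.** Let $\zeta\in C_c^\infty$, and suppose that $O$ coincides with $\Omega$ near $\operatorname{supp}\zeta$, where $O$ is $\mathbb R^N$ or a set from Step 3. For $u\in C_c^\infty(\Omega)$ and $v\in C_c^\infty(O)$,
$$\mathfrak a_O(\zeta u,v)-\mathfrak a_\Omega(u,\zeta v)=\int B_O[\nabla^s,\zeta]u\cdot\nabla^sv-\int B\nabla^su\cdot[\nabla^s,\zeta]v .$$
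By (2.2) and (P2), the right side is bounded by $C\|u\|_s\|v\|_{s-t}$. So $\mathcal N_O(\zeta u)\le C(\mathcal N_\Omega(u)+\|u\|_s)$, and a partition of unity gives (5.1) for $\Omega$. Coercivity gives $\|u\|_s\le C\mathcal N_\Omega(u)$. By density, the operator $V^{s+t}\to(V^{s-t})'$ defined by $\mathfrak a_\Omega$ is bounded below.

**Step 5: surjectivity.** Steps 1–4 apply equally to the matrices $(1-\lambda)I+\lambda B_\pm$, $0\le\lambda\le1$, because their directional ratios are at least $\min(1,\kappa)$. This gives a norm-continuous path of operators that are bounded below, uniformly by compactness. At $\lambda=0$ the operator is onto, by Proposition 7 and (P2). By the method of continuity it is onto at $\lambda=1$. The preimage of $f$ solves the homogenized problem, so it equals $u_0$. ∎

## 6. Proof of Theorem 1

**Part (a).** In case (S), $B_\pm$ are symmetric, and the cell equation gives
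$$J\xi\cdot\xi=\int_YAQ\xi\cdot Q\xi\ge c|\Pi\xi|^2 .$$
So $\kappa\ge1$, $t_*=1/2$, and Proposition 7 applies. By (4.2) and dyadic summation in $|\xi|$ and in $d$,
$$\delta_\varepsilon\le C\varepsilon^{1/2}\|f\|_{\mathcal B^{1/2-s}_{2,1}}.$$
In both cases, (P2) and Propositions 7 and 8 give, for $0\le t<t_*$,
$$\delta_\varepsilon\le C\varepsilon^t\|p\|_t\le C\varepsilon^t\|f\|_{t-s}.$$
Proposition 6 now proves (a).

**Part (b).** Since $t_*>s/2$, we can fix $t$ with $s/2<t<\min(s,t_*)$. We may assume that $\varepsilon$ is small. Let $f,f^*\in L^2$ have norm one. A star denotes the objects associated with $A^T$ and $f^*$. The effective matrices of $A^T$ are $B_\pm^T$, so $\kappa$ is unchanged. Since $L^2\subset H^{t-s}$, we have $\|u_0\|_{s+t}+\|u_0^*\|_{s+t}\le C$.

Choose $h_i\in\Sigma_i$ with $|h_i|=2\ell\varepsilon/c_0$, and put $u'=\sum_i(\zeta_iu_0)_{h_i}$. By (4.1), $u'$ is supported in $\Omega\cap\{d\ge2\ell\varepsilon\}$. So $u'$ and $S_\varepsilon u'$ belong to $V$. Moreover,
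$$\|u'\|_{s+t}\le C,\qquad\|u'-u_0\|_s+\|S_\varepsilon u'-u'\|_s\le C\varepsilon^t,\qquad\|S_\varepsilon u'-u'\|\le C\varepsilon^{2t},\tag{6.1}$$
where the last bound uses $2t\le\min(1,s+t)$.

Put $U=S_\varepsilon u'+K_\varepsilon u_0$, and define $u'^*$ and $U^*$ in the same way. By (a), $\|u_\varepsilon-U\|_s+\|u^*_\varepsilon-U^*\|_s\le C\varepsilon^t$. Expanding $\mathfrak a_\varepsilon(u_\varepsilon-U,u_\varepsilon^*-U^*)$ and $\mathfrak a_0(u_0-u',u_0^*-u'^*)$ gives
$$\begin{aligned}\langle f^*,u_\varepsilon\rangle&=\langle f^*,U\rangle+\langle f,U^*\rangle-\mathfrak a_\varepsilon(U,U^*)+O(\varepsilon^{2t}),\\\langle f^*,u_0\rangle&=\langle f^*,u'\rangle+\langle f,u'^*\rangle-\mathfrak a_0(u',u'^*)+O(\varepsilon^{2t}).\end{aligned}\tag{6.2}$$

Put $p'=\nabla^su'$ and $b=1_{\Omega^+_\varepsilon}p$. By (P2), $\|1_\Omega p\|_t\le C$ and $\|1_\Omega p-b\|\le C\varepsilon^t$. Hence
$$\|\Theta_\varepsilon^{1/2}p'\|+\|\Theta_\varepsilon^{1/2}b\|+\|p'-b\|_{L^2(\Omega)}\le C\varepsilon^t .$$
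The field $\nabla^sU$ is a finite sum of operators $T^m_\varepsilon$ applied to components of $p'$ and $b$. So (2.4) gives
$$\mathfrak a_\varepsilon(U,U^*)=\int_{\mathbb R^N}\int_YA(p'+Qb)\cdot(p'^*+Q^*b^*)\,dy\,dx+O(\varepsilon^{2t}).$$
With $J=B_--B_+$, the cell equations give
$$\int_YAQ\xi\cdot\eta=\int_YA\xi\cdot Q^*\eta=-J\xi\cdot\eta,\qquad\int_YAQ\xi\cdot Q^*\eta=J\xi\cdot\eta .$$
The inner integral therefore equals $B_+p'\cdot p'^*+J(p'-b)\cdot(p'^*-b^*)$. Since $b=b^*=0$ outside $\Omega$,
$$\begin{aligned}\mathfrak a_\varepsilon(U,U^*)&=\mathfrak a_0(u',u'^*)+\int_\Omega J(p'-b)\cdot(p'^*-b^*)+O(\varepsilon^{2t})\\&=\mathfrak a_0(u',u'^*)+O(\varepsilon^{2t}).\end{aligned}$$
Subtract the two identities in (6.2) and use (6.1). Uniformly in $f$ and $f^*$,
$$\langle f^*,u_\varepsilon-u_0\rangle=\langle f^*,K_\varepsilon u_0\rangle+\langle f,K_\varepsilon^*u_0^*\rangle+O(\varepsilon^{2t}).\tag{6.3}$$
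By (2.5), both correctors are $O(\varepsilon^s)$ in $L^2$. Since $2t>s$, the operator bound follows.

For the limit, let $g\in L^2(Y;\mathbb R^N)$ be periodic with mean zero, and let $\varphi\in L^2(\Omega;\mathbb R^N)$. Then
$$g^\varepsilon\cdot S_\varepsilon(1_{\Omega_\varepsilon^+}\varphi)\rightharpoonup0,\qquad\|g^\varepsilon\cdot S_\varepsilon(1_{\Omega_\varepsilon^+}\varphi)\|\to\|g(y)\cdot\varphi(x)\|_{L^2(\Omega\times Y)}.\tag{6.4}$$
This is periodic averaging when $\varphi\in C_c^\infty(\Omega)$, and it extends by (2.5).

The set $\{\nabla^su_0^*|_\Omega:\|f^*\|=1\}$ is bounded in $H^t(\Omega)$, and so is precompact in $L^2(\Omega)$. For fixed $f$, (6.4) and (2.5) therefore give $\sup_{f^*}|\langle f,K_\varepsilon^*u_0^*\rangle|=o(\varepsilon^s)$. By (6.3), $\|w_\varepsilon\|=o(\varepsilon^s)$, and (6.4) gives the stated limit.

The limit vanishes exactly when $\Pi\nabla^su_0=0$ in $\Omega$. This is a closed linear condition on $f$. If it held for all $f\in L^2$, then by density $\Pi\nabla^su=0$ in $\Omega$ for all $u\in V$. Take $u=\varphi(x)\cos(\lambda e\cdot x)$, with $0\ne\varphi\in C_c^\infty(\Omega)$ and $|e|=1$, and let $\lambda\to\infty$. By (2.1) this forces $\Pi e=0$ for every $e$, that is, $Q\equiv0$. ∎

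## 7. Proof of Theorem 2

Rotate so that $\nu=e_N$ and $\Omega\subset\mathbb H$. The period lattice rotates too, which plays no role. When $N=1$, the variable $x'$ is absent and $L^2(dx')$ norms are absolute values. Put $b_\pm=B_\pm e_N\cdot e_N$, so that $b_-/b_+=\kappa\ne1$. In case (i), $\kappa>1$ because the arithmetic mean exceeds the harmonic mean.

### Step 1: a singular homogenized solution

Choose a zero $z$ of (5.4) with $\operatorname{Re}z=\frac12+t_*$ as follows:

* in case (i), $z=1+i\tau$, where $\sinh\pi\tau=\sqrt{\kappa-1}\cos\vartheta$;
* in case (ii), $z=\frac12+t_*$.

In both cases $\sin\pi z\ne0$. Put
$$c_+=-\frac{\cos(\pi z+\vartheta)}{\sin\pi z},\qquad c_-=\frac{\cos\vartheta}{\sin\pi z}.$$
By the first expression in (5.4), $c_+\ne0$.

Let $\zeta\in C_c^\infty(\mathbb R)$ and $\phi\in C_c^\infty(\mathbb R^{N-1})$ equal $1$ near $0$. Take their supports so small that, on the support of $\phi(x')\zeta(x_N)$, the set $\Omega$ coincides with $\mathbb H$ and $d=|x_N|$. For $\lambda\in\mathbb C$ let
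$$X_\pm^\lambda=\zeta(x)\,x_\pm^{\lambda-1}/\Gamma(\lambda),$$
defined by analytic continuation in $\lambda$. This distribution is supported in $\{\pm x\ge0\}$. Its Fourier transform equals $(\pm i\xi)^{-\lambda}$ up to an error that decays rapidly as $|\xi|\to\infty$ [17, §3.2 and §7.1].

In one dimension, modulo $\bigcap_\sigma H^\sigma(\mathbb R)$ and for some constant $c_1$,
$$\nabla^sX_+^{z+s}\equiv c_+X_+^z+c_-X_-^z,\qquad\nabla^s\big(b_+c_+X_+^z+b_-c_-X_-^z\big)\equiv c_1X_-^{z-s}.\tag{7.1}$$
To check this, compare Fourier transforms for large $\pm\xi>0$. The first relation reduces to $\pm ie^{\mp i\vartheta}=c_++c_-e^{\pm i\pi z}$, which holds by the choice of $c_\pm$. In the second, the transform of the left side is $(-i\xi)^{s-z}$ times
$$\pm ie^{\pm i\vartheta}\big(b_+c_+e^{\mp i\pi z}+b_-c_-\big).$$
These two constants differ by $2i\Lambda(z)/\sin\pi z=0$.

Define $u_0=\phi(x')X_+^{z+s}(x_N)\in V$. By (2.1), $|M(\xi)-M(0,\xi_N)|\le C\langle\xi'\rangle\langle\xi_N\rangle^{s-1}$. So the first relation in (7.1) gives $p=\nabla^su_0=P+R$, where
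$$P=\phi\,(c_+X_+^z+c_-X_-^z)\,e_N,\qquad|\hat R(\xi)|\le C_n\langle\xi'\rangle^{-n}\langle\xi_N\rangle^{-3/2-t_*}\quad\text{for all }n.$$
In particular, $R$ is bounded, continuous and in $H^1$. In the same way, the second relation gives
$$\operatorname{div}^s(BP)=c_1\phi X_-^{z-s}-f_1,\qquad f_1\in H^{1-s}.$$
The term $\phi X_-^{z-s}$ vanishes in $\Omega$. So $u_0$ solves the homogenized problem with
$$f=f_1-\operatorname{div}^s(BR).$$
By (P2), $f\in H^{t-s}$ for every $t<1/2$.

In case (i), add to $u_0$ a function $v\in C_c^\infty(0,1)$, chosen so that the new $R$ satisfies $R(0)=R(1)=0$. This is possible because $\nabla^sv(0)$ and $\nabla^sv(1)$ are nonzero multiples of the independent functionals $\int y^{-1-s}v$ and $\int(1-y)^{-1-s}v$. Then $BR\in H^1$, and so $f\in H^{1-s}$.

In both cases,
$$|\hat p(\xi)|\le C_n\langle\xi'\rangle^{-n}\langle\xi_N\rangle^{-1/2-t_*},\qquad\int_{\{d<r\}}|p|^2\le Cr^{2t_*}.$$
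Thus $\delta_\varepsilon\le C\varepsilon^{t_*}$, and Proposition 6 gives $\mathcal E_\varepsilon(f)\le C\varepsilon^{t_*}$. It remains to prove the lower bound.

### Step 2: rescaling

Apply the rescaling $v\mapsto\varepsilon^{1/2-s-t_*}v(\varepsilon\,\cdot)$ to $u_\varepsilon-u_0=K_\varepsilon u_0+w_\varepsilon$, and write the result as $E=\mathcal K+\mathcal W$. All three functions vanish outside $\mathbb H$. With $n_\varepsilon=\varepsilon^{-(N-1)/2}$, it suffices to show that
$$\|\nabla^sE\|_{L^2(\mathbb H^c)}\ge c\,n_\varepsilon.\tag{7.2}$$

Step 1 and (P1) give
$$\|\nabla^s\mathcal W\|+\|y_N^{-s}\mathcal W\|_{L^2(\mathbb H)}\le Cn_\varepsilon.\tag{7.3}$$
Next, $\mathcal K=\chi^s\cdot a$, where $a(y)=\varepsilon^{1/2-t_*}S_\varepsilon(1_{\Omega_\varepsilon^+}p)(\varepsilon y)$. Since $|p|\le Cx_N^{t_*-1/2}$ in $\Omega$, the function $a$ is uniformly bounded. It is supported in $\{|y|\le C/\varepsilon\}$. Summing over period cells for $\mathcal K$, and using (7.3) for $\mathcal W$, we get
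$$\|\langle y_N\rangle^{-(1+s)/2}E\|\le Cn_\varepsilon.\tag{7.4}$$

### Step 3: the oscillation survives near the boundary

Since $B_+e_N\ne B_-e_N$, the function $\chi^s\cdot e_N$ has a nonzero Fourier coefficient $g_q$, with $q\ne0$. Choose $\psi_0\in C_c^\infty(\mathbb H)$ with $\int\psi_0\,y_N^{z-1}dy=1$. For large $L$, put
$$\psi(y)=L^{-N}\psi_0(y/L)\,e^{-iq\cdot y},\qquad\mathcal IF(x')=\int F\big((x',0)+y\big)\psi(y)\,dy .$$

Fix $L$ large and let $\varepsilon\to0$. Uniformly for $|x'|\le c/\varepsilon$ and $y\in\operatorname{supp}\psi$,
$$a\big((x',0)+y\big)=\varepsilon^{i\operatorname{Im}z}\,\frac{c_+}{\Gamma(z)}\,y_N^{z-1}\big(1+O(1/L)\big)\,e_N+o(1).$$
Here $R$ contributes $o(1)$ because $R(0)=0$ in case (i), and because $t_*<1/2$ in case (ii). By periodic averaging, as $L\to\infty$ and uniformly in $x'$,
$$\int(\chi^s\cdot e_N)\big((x',0)+y\big)\,y_N^{z-1}\,\psi(y)\,dy=L^{z-1}\big(g_qe^{iq\cdot(x',0)}+o(1)\big).$$
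Hence, for large $L$ and with $c>0$ independent of $L$,
$$\liminf_{\varepsilon\to0}\ n_\varepsilon^{-1}\|\mathcal I\mathcal K\|_{L^2(dx')}\ge cL^{t_*-1/2}.$$

To bound $\mathcal I\mathcal W$, let $h=\pi q/|q|^2$. Then $|\psi(y)+\psi(y-h)|\le CL^{-N-1}1_{\{|y|\le CL\}}$, and
$$2\,\mathcal I\mathcal W(x')=\mathcal I(\mathcal W-\mathcal W_h)(x')+\int\mathcal W\big((x',0)+y\big)\big(\psi(y)+\psi(y-h)\big)\,dy .$$
Use Minkowski's inequality in $y'$, Cauchy–Schwarz in $y_N$, and (7.3). This gives
$$\|\mathcal I\mathcal W\|_{L^2(dx')}\le CL^{-1/2}\Big(\|\mathcal W-\mathcal W_h\|+L^{-1}\|\mathcal W\|_{L^2(\{y_N\le CL\})}\Big)\le CL^{-1/2}n_\varepsilon .$$
Since $t_*>0$, we can fix $L$ and $c_2>0$ such that, for all small $\varepsilon$,
$$\|\mathcal IE\|_{L^2(dx')}\ge c_2n_\varepsilon.\tag{7.5}$$

### Step 4: the oscillation is visible from outside

Let $\mathcal H=L^2(\mathbb H,\langle y\rangle^{-N-s}dy)$, and let $G$ be an open ball whose closure lies in $\{y_N<0\}$. The map $F\mapsto(k*F)|_G$ is bounded from $\mathcal H$ to $L^2(G)$.

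We claim that it is injective. Suppose that $k*F=0$ on $G$. Taking the divergence, and then powers of the Laplacian, gives
$$\int|x-y|^{-N-1-s-2j}F(y)\,dy=0\qquad(x\in G,\ j=0,1,2,\dots).$$
On $\{r\ge\operatorname{dist}(G,\mathbb H)\}$, the function $r^{N+1+s}e^{-r^2}$ is a uniform limit of polynomials in $r^{-2}$, by Weierstrass's theorem. Hence $e^{-|\cdot|^2}*F=0$ on $G$, and then everywhere by analyticity. Taking Fourier transforms gives $F=0$.

The adjoint of this map therefore has dense range. So for every $\delta>0$ there is $C_\delta$ such that
$$\Big|\int F\psi\Big|\le\delta\|F\|_{\mathcal H}+C_\delta\|k*F\|_{L^2(G)}\qquad(F\in\mathcal H).$$
Apply this to $F=E((x',0)+\cdot)$, for which $k*F=\nabla^sF$ on $G$, and take the $L^2(dx')$ norm. Since $\int\langle y\rangle^{-N-s}dy'=C\langle y_N\rangle^{-1-s}$, (7.4) and (7.5) give
$$c_2n_\varepsilon\le C\delta\,n_\varepsilon+CC_\delta\|\nabla^sE\|_{L^2(\mathbb H^c)} .$$
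Choosing $\delta$ small proves (7.2).

Finally, in case (i), approximate $f\in H^{1-s}$ in $\mathcal B^{1/2-s}_{2,1}$ by a function in $C_c^\infty(\mathbb R;\mathbb C)$. By linearity and the endpoint estimate in Theorem 1(a), both bounds persist for a sufficiently close approximation. ∎

## References

1. H. Douanla, *Two-scale calculus for Riesz fractional gradients: compactness, realization, and periodic homogenization*, arXiv:2611.24209.
2. M. Caponi, A. Carbotti, A. Maione, *H-compactness for nonlocal linear operators in fractional divergence form*, arXiv:2408.10984.
3. A. Buchinger, K. Burazin, I. Crnjac, M. Erceg, M. Jolić, M. Waurick, *Characterisation of homogenisation for nonlocal diffusion by local topologies*, arXiv:2601.17579.
4. G. C. Brusca, M. Caponi, A. Carbotti, A. Maione, F. Paronetto, *H-convergence and Γ-convergence in the Riesz fractional setting: the nonlinear case*, arXiv:2607.06725.
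5. C. Kreisbeck, H. Schönberger, *Quasiconvexity in the fractional calculus of variations: characterization of lower semicontinuity and relaxation*, Nonlinear Anal. 215 (2022).
6. K. Kim, S. Nowak, M. Weidner, *Quantitative periodic homogenization and uniform regularity for nonlocal equations*, arXiv:2610.37209.
7. Z. Shen, *Periodic Homogenization of Elliptic Systems*, Birkhäuser, 2018.
8. M. Sh. Birman, T. A. Suslina, *Second order periodic differential operators. Threshold properties and homogenization*, St. Petersburg Math. J. 15 (2004).
9. V. V. Zhikov, S. E. Pastukhova, *Operator estimates in homogenization theory*, Russian Math. Surveys 71 (2016).
10. G. Savaré, *Regularity results for elliptic equations in Lipschitz domains*, J. Funct. Anal. 152 (1998).
11. J. P. Borthagaray, R. H. Nochetto, *Besov regularity for the Dirichlet integral fractional Laplacian in Lipschitz domains*, arXiv:2110.02801.
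12. *Besov regularity of solutions to the Dirichlet problem for the Bessel (p,s)-Laplacian*, arXiv:2603.05298.
13. G. I. Eskin, *Boundary Value Problems for Elliptic Pseudodifferential Equations*, AMS, 1981.
14. T. Ghosh, M. Salo, G. Uhlmann, *The Calderón problem for the fractional Schrödinger equation*, Anal. PDE 13 (2020).
15. W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000, Chapter 3.
16. H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983, Chapter 2.
17. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
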